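\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Reconstruction phases and the instability of phase mixing in two-dimensional flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Phase mixing is shown to be unstable under time-dependent perturbations that are small in the Lipschitz norm. Given any smooth steady Hamiltonian flow on a compact surface, we construct a smooth incompressible flow, arbitrarily close to it in $C^1$ uniformly in time, under which every passive scalar has a precompact orbit in $L^2$. For Couette flow this answers a question of Elgindi, who posed it for $H^1$ as a possible route to the relaxation conjecture for the Euler equation. The construction reduces a periodically kicked shear by a discrete Galilean symmetry, and uses homogeneity to give a whole open set of orbits the same phase. With a non-zero reconstruction phase, the same mechanism carries a fixed fraction of the fluid across Couette flow in time $O(\varepsilon^{-2})$, using a perturbation of size $\varepsilon$ in any prescribed $C^k$ norm.

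\bigskip
\noindent
{\small\textbf{Keywords}: phase mixing, passive scalar, Couette flow, reconstruction phase, integrable twist map.}
\end{abstract}

\tableofcontents

\section[Introduction]{Introduction: shear, phases and mixing}

A steady incompressible flow in two dimensions carries its particles around closed streamlines. Typically the time needed for one circuit changes from one streamline to the next. Neighbouring particles then get out of phase, and a passive scalar is drawn into filaments and converges weakly to its average over the streamlines. This is \emph{phase mixing}. Its mark is a loss of compactness: the scalar keeps its $L^2$ norm, but its orbit is not precompact in $L^2$. The basic example is Couette flow,
\[
u_*(x,y)=(y,0)\quad\text{on}\quad \T\times[0,1],\qquad \T=\R/2\pi\Z .
\]

Phase mixing is also expected to govern the long-time behaviour of ideal fluids. One half of the relaxation conjecture of \v{S}ver\'ak and Shnirelman \cite{Sv11,Sh13} states that a generic bounded vorticity has an orbit under the Euler equation that is not precompact in $L^2$. Results in this direction concern very regular perturbations of special flows, beginning with Bedrossian and Masmoudi \cite{BM15}; see the survey \cite{El25}. Near a Lyapunov stable steady state, the conservation laws keep the velocity close to that state in $H^1$ for all time. It is natural to hope that this alone forces mixing. Elgindi \cite[Question 4.8]{El25} formulated the problem as follows.

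\begin{quote}
Let $u$ be a time-dependent incompressible field with $\|u(\cdot,t)-u_*\|_{H^1}<\varepsilon$ for all $t\in\R$, where $u_*$ is Couette flow and $\varepsilon$ is as small as we please. Can all $L^2$ solutions of $\partial_tf+u\cdot\nabla f=0$ have precompact orbits?
\end{quote}

He observes that this is easy to arrange if closeness is measured in $L^2$, by making the shear piecewise constant, and that it appears difficult in $H^1$. He also notes that a negative answer could be a major step towards the conjecture. The closest earlier work is that of Drivas, Elgindi and Jeong \cite{DEJ24} on the persistence of twisting and of the growth of the Lagrangian deformation. More recently, Alazard and Said \cite{AS26} proved that the deformation is unbounded for all non-zero, sufficiently regular Euler flows on the torus with zero mean velocity. Growth of the deformation does not, however, decide the question of compactness. To our knowledge the question has remained open.

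Our construction has a parallel in the study of reconstruction phases of point vortices by Hern\'andez-Gardu\~no and Shashikanth \cite{HS18}. They reduce the system by a symmetry, and split the drift of a reduced periodic orbit into a geometric and a dynamic phase. Euler's theorem on homogeneous functions then shows that the dynamic phase accumulates at the same rate on all orbits of a reduced space. Our flow can be described in similar terms. Since phase mixing is the dependence of the phase on the orbit, it is absent wherever homogeneity removes that dependence. Small kicks, applied to Couette flow at long intervals, produce many thin regions in which the reduced system is homogeneous.

Several ingredients are borrowed. Linear kicks are those of the sawtooth map (see e.g.\ \cite{As97}), and the drifting islands of Section \ref{sec:kicks} are Chirikov's accelerator modes \cite{Ch79}. To keep control of the fluid \emph{outside} the homogeneous regions we use an integrable map found by Suris \cite{Su89}. The final iteration is in the spirit of Anosov and Katok \cite{AK70}.

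We prove the following.

\begin{enumerate}
\item The answer to the question above is yes, even with $C^1$ in place of $H^1$, and with any smooth steady Hamiltonian flow on a compact surface in place of Couette flow. The field $u$ is smooth (Theorem \ref{thm:main}).

\item For every $k$, a $C^k$-small perturbation of Couette flow can make all but an arbitrarily small fraction of the fluid move periodically, with one common period (Theorem \ref{thm:kicks}(i)).

\item For every $k$, a perturbation of size $\varepsilon$ in $C^k$ can move a fixed fraction of the fluid a fixed distance across the channel in time $O(\varepsilon^{-2})$ (Theorem \ref{thm:kicks}(ii)). This answers a second question in \cite{El25}. It also contradicts two estimates stated in \cite[Theorem 1.1]{DEJ24}, and we identify the step in their proof that fails.
\end{enumerate}

The flows constructed here are not claimed to solve the Euler equation, and the relaxation conjecture itself is not decided.

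Section \ref{sec:prelim} fixes the notation and introduces integrable annuli and phases. Section \ref{sec:kicks} treats linear kicks and proves results 2 and 3. Section \ref{sec:main} proves result 1, and Section \ref{sec:summary} lists what remains open. An appendix, on which the main results do not depend, shows that linear growth of the deformation does survive perturbation.

\section{Preliminaries}\label{sec:prelim}

We collect here (i) a criterion for the absence of mixing, (ii) the class of flows in which the construction takes place, and (iii) the notions of phase that describe it.

\subsection{Flows and passive scalars}

Let $M$ be a compact oriented Riemannian surface, possibly with boundary. By a \emph{field} we mean a divergence-free vector field that is tangent to the boundary, defined for all $t\in\R$, and smooth in space and time. We put
\[
\|u\|_k:=\sup_{t\in\R}\|u(\cdot,t)\|_{C^k},
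\]
where only spatial derivatives are counted. If $\Phi_t$ is the flow of $u$, with $\Phi_0=\id$, the solution of the transport equation with initial datum $f$ is $f\circ\Phi_t^{-1}$. Area is denoted by $|\cdot|$.

\begin{lemma}\label{lem:compact}
Let $U$ be an open subset of the interior of $M$ such that $D\Phi_t$ is bounded on each compact subset of $U$, uniformly in $t\in\R$. Let $\Sigma$ be a closed set of points fixed by every $\Phi_t$. If $U\cup\Sigma$ has full measure, then $\{f\circ\Phi_t^{-1}:t\in\R\}$ is precompact in $L^2(M)$ for every $f\in L^2(M)$.
\end{lemma}

\begin{proof}
The operators $f\mapsto f\circ\Phi_t^{-1}$ are linear isometries, so the functions with precompact orbit form a closed subspace. This subspace contains the functions that vanish off $\Sigma$, because they are stationary. A $2\times2$ matrix of determinant one has the same norm as its inverse. Hence each $f\in C_c^\infty(U)$ has an orbit that is bounded in $H^1$, and so precompact in $L^2$. These two classes span a dense subspace.
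\end{proof}

On a cylinder with coordinates $(x,y)$, the Hamiltonian field of $H$ is $X_H=(H_y,-H_x)$. We write $\exp(X)$ for the time-one map of a steady field $X$, and
\[
D_t(x,y)=(x+ty,y)
\]
for the flow of $(y,0)$. If an isotopy $F_t$ is generated by $Z_t$, meaning that $\partial_tF_t=Z_t\circ F_t$, then for any constant $c$
\begin{equation}\label{eq:frame}
D_{t-c}\circ F_t\quad\text{is generated by}\quad (y,0)+(D_{t-c})_*Z_t .
\end{equation}
We fix once and for all a smooth function $B:\R\to[0,1]$ with $0\le B'\le2$, equal to $0$ near $(-\infty,0]$ and to $1$ near $[1,\infty)$.

\subsection{Integrable annuli}

\begin{definition}
An \emph{integrable annulus} of a field $u$ consists of a compact interval $\Lambda$, a smooth function $\nu:\Lambda\to\R$, and a smooth family of area-preserving embeddings $\Psi_t:\T\times\Lambda\to M$, $t\in\R$, with two properties:
\begin{itemize}
\item[(a)] each curve $t\mapsto\Psi_t(\theta+t\nu(J),J)$ is a trajectory of $u$;
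\item[(b)] the first and second spatial derivatives of $\Psi_t$ are bounded uniformly in $t$.
\end{itemize}
The annulus is \emph{rigid} if $\nu$ is constant. A countable family of annuli \emph{tiles} a set if they lie in it, have disjoint interiors, and cover it up to a null set.
\end{definition}

Integrable annuli move with the fluid, so a tiling of an invariant set at one time is a tiling at all times. Since $\Psi_t$ preserves area, (b) also holds for its inverse.

\begin{lemma}\label{lem:transplant}
Let $(\Lambda,\nu,\Psi)$ be an integrable annulus of $u$. Let $v$ be a field on $\T\times\Lambda$ that vanishes in a fixed neighbourhood of the boundary, and put $u'=u+(\Psi_t)_*v$. Then $\|u'-u\|_1\le C_\Psi\|v\|_1$, with $C_\Psi$ independent of $v$. Composition with $\Psi_t$ takes integrable annuli of $(\nu(J),0)+v$ to integrable annuli of $u'$, and rigid ones to rigid ones.
\end{lemma}

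\begin{proof}
The estimate follows from (b). By (a), $u\circ\Psi_t=\partial_t\Psi_t+D\Psi_t\,(\nu,0)$. Hence $\Psi_t$ takes trajectories of $(\nu,0)+v$ to trajectories of $u'$. Property (b) is preserved under composition.
\end{proof}

An open annulus filled by regular closed level curves of a smooth function has \emph{action-angle coordinates}: area-preserving coordinates $(\theta,J)$ in which the curves are $J=\text{const}$ \cite[\S50]{Ar89}. On compact subannuli they can be chosen to depend smoothly on parameters.

\begin{lemma}\label{lem:periodic}
Let $u$ be $1$-periodic in time, with flow $\Phi_t$. Let $\Psi:\T\times\Lambda\to M$ be an area-preserving embedding such that $P=\Phi_1$ maps each circle $\Psi(\T\times\{J\})$ to itself. Then $P\circ\Psi(\theta,J)=\Psi(\theta+\nu(J),J)$ for a smooth function $\nu$, and
\[
\Psi_t(\theta,J):=\Phi_t\circ\Psi(\theta-t\nu(J),J)
\]
defines an integrable annulus.
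\end{lemma}

\begin{proof}
In the chart, $P$ has the form $(\theta,J)\mapsto(\theta'(\theta,J),J)$. Its Jacobian $\partial\theta'/\partial\theta$ equals one, which gives the first claim. Property (a) holds by definition. Property (b) holds because $\Psi_{t+1}=\Psi_t$.
\end{proof}

\subsection{Phases, homogeneity and reduction}

Let $\Phi_t$ be the flow of a time-dependent Hamiltonian $H$, and let $\lambda$ be a primitive of $dy\wedge dx$. The \emph{total phase} of a trajectory is
\begin{equation}\label{eq:phase}
a_t=\int_0^t\lambda(X_H)\circ\Phi_s\,ds-\int_0^tH\circ\Phi_s\,ds .
\end{equation}
The first term is geometric: for a closed contractible trajectory it is the signed area enclosed. The second term is dynamic. Cartan's formula gives
\begin{equation}\label{eq:da}
da_t=\Phi_t^*\lambda-\lambda .
\end{equation}
For $H=h(y)$ and $\lambda=y\,dx$ we find $\partial_ya_t=t\,y\,h''(y)$. Thus shear appears as a dependence of the phase on the orbit.

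Suppose instead that $H$ is homogeneous of degree two in some region of the plane, and take $\lambda=\frac12(y\,dx-x\,dy)$. Euler's theorem gives
\[
\lambda(X_H)=\tfrac12(xH_x+yH_y)=H .
\]
The two terms of \eqref{eq:phase} then cancel on every orbit that stays in the region.

Couette flow has the homogeneous Hamiltonian $y^2/2$, but its orbits do not stay near the origin. We shall confine them by kicks. For a function $V$ on $\T$, the \emph{kicked map} of the cylinder $\T\times\R$ is
\begin{equation}\label{eq:kicked}
D_1\circ\exp(X_V):\ (x,Y)\longmapsto(x+Y',\,Y'),\qquad Y'=Y-V'(x).
\end{equation}
It commutes with the translation $Y\mapsto Y+2\pi$, a discrete remnant of Galilean invariance, and so it reduces to a map of the torus. A periodic orbit of the reduced map lifts to an orbit that returns shifted by an element of $2\pi\Z$. This shift is its \emph{reconstruction phase}, in the sense of \cite{MMR90,HS18}.

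Choosing $V=x^2$ on an interval makes the reduced system homogeneous near the origin. By the symmetry, one such region in the torus gives a whole column of them in the cylinder.

\section{Phases of the kicked Couette flow}\label{sec:kicks}

In this section $M=\T\times[0,1]$ and $u_*=(y,0)$. We realize the map \eqref{eq:kicked} by a small perturbation of $u_*$, and compute the motion of its homogeneous regions.

\subsection{The perturbation}

Fix $0<a<\pi$, $0<r<1/4$ and $m\in\{0,1\}$. Choose a smooth function $V$ on $\T$ with
\[
V(x)=x^2-2\pi m\,x\qquad\text{for }|x|\le a ,
\]
and $\chi\in C_c^\infty(0,1)$ with $\chi=1$ on $[r,1-r]$. For small $w>0$ let $g=w\chi(y)V(x)$ and
\[
u=u_*+B'(t)\,(D_t)_*X_g,\qquad 0\le t\le 1/w .
\]
Extend $u$ to all times with period $1/w$. Within one period the perturbation is supported in $0<t<1$. Therefore
\begin{equation}\label{eq:small}
\|u-u_*\|_k\le C\,w ,
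\end{equation}
with $C$ depending on $k$, $V$ and $\chi$, but not on $w$.

By \eqref{eq:frame}, the period map is $D_{1/w}\circ\exp(X_g)$. Assume $w\|V'\|_\infty\le r$. On the strip $2r\le y\le1-2r$, the period map is then exactly \eqref{eq:kicked} in the variable $Y=y/w$.

\subsection{The reconstruction phase}

For $j\in\Z$ use the coordinates $\xi=x\in[-a,a]$ and $\zeta=x-Y+2\pi j$, and let
\[
Q_j=\{|\xi|\le a,\ |\zeta|\le a\}.
\]
These parallelograms are disjoint. The set $Q_j$ has area $4a^2w$ in $M$ and lies within $2aw$ of the height $y=2\pi jw$. As $w\to0$, the $Q_j$ therefore occupy the fraction $(a/\pi)^2$ of any fixed horizontal strip.

Suppose that $Q_j$ lies in $2r\le y\le1-2r$. On $Q_j$ the period map is given by
\[
Y'=Y-2x+2\pi m,\qquad x'=x+Y'\equiv-\zeta\pmod{2\pi}.
\]
Taking $x'=-\zeta$, we get $x'-Y'+2\pi(j+m)=\xi$. Hence
\begin{equation}\label{eq:turn}
Q_j\ \text{is mapped onto}\ Q_{j+m}\ \text{by}\ (\xi,\zeta)\mapsto(-\zeta,\xi).
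\end{equation}
The reduced map has order four on this set. All of its points have the same reconstruction phase, which accumulates at the rate $2\pi m$ per period of $u$.

In the following statement $(x(t),y(t))$ denotes a trajectory, with $x(t)$ lifted continuously to $\R$. The $L^2$ norms are taken over the initial point.

\begin{theorem}\label{thm:kicks}
Let $u_*$ be Couette flow and let $k\ge1$.
\begin{itemize}
\item[(i)] For all $\varepsilon,\eta>0$ there is a time-periodic field $u$ with $\|u-u_*\|_k\le\varepsilon$, and a set of area at least $(1-\eta)|M|$ on which all trajectories are periodic with one common period.
\item[(ii)] There is a constant $C_k$ with the following property. For every sufficiently small $\varepsilon>0$ there are a time-periodic field $u$ with $\|u-u_*\|_k\le\varepsilon$ and a time $0<T\le C_k\varepsilon^{-2}$ such that
\[
\|y(T)-y(0)\|_{L^2}\ge\frac17,\qquad \|x(T)-x(0)-T\,y(T)\|_{L^2}\ge\frac T{15}.
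\]
\end{itemize}
\end{theorem}

\begin{proof}
(i) Take $m=0$. By \eqref{eq:turn}, every point of every $Q_j$ contained in $2r\le y\le1-2r$ has period $4/w$. As $w\to0$, the total area of these sets tends to $(a/\pi)^2(1-4r)|M|$. Choose $a$ near $\pi$ and $r$ small. Then choose $w$ small and use \eqref{eq:small}.

(ii) Take $m=1$, $a=\pi/2$, $r=1/16$ and $w=\varepsilon/C$, with $C$ from \eqref{eq:small}. Let $n=\lfloor1/(8\pi w)\rfloor$ and $T=n/w$. Let $G$ be the union of the $Q_j$ with $1/4\le2\pi jw\le1/2$. Then $|G|\to\pi/8$ as $w\to0$.

During the first $n$ periods the images of $G$ stay in $1/8\le y\le7/8$, so \eqref{eq:turn} applies at each step. Uniformly for trajectories starting in $G$ and for $0\le t\le T$, we obtain
\[
y(t)=y(0)+2\pi w^2t+O(w),\qquad \dot x(t)=y(t)+O(w).
\]
Since $w^2T=1/(8\pi)+O(w)$, it follows that
\[
y(T)-y(0)=\tfrac14+O(w),\qquad x(T)-x(0)-Ty(T)=-T\left(\tfrac18+O(w)\right).
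\]
Finally, $\frac14\sqrt{\pi/8}>\frac17$ and $\frac18\sqrt{\pi/8}>\frac1{15}$.
\end{proof}

\paragraph{Comparison with the work of Drivas, Elgindi and Jeong.}
For Couette flow, Theorem 1.1 of \cite{DEJ24} states that if $\|u-u_*\|_{L^2}<\varepsilon$ at all times, then
\begin{align*}
\|y(t)-y(0)\|_{L^2}&\le C\sqrt\varepsilon\,\log(1+|t|),\\
\|x(t)-x(0)-t\,y(t)\|_{L^2}&\le C\sqrt\varepsilon\,|t| ,
\end{align*}
with $C$ independent of $\varepsilon$ and $u$. We refer to the arXiv text; both estimates are also quoted in \cite[\S4.3]{El25}. There it is asked whether the logarithm can be removed when the perturbation is small in $H^1$. Theorem \ref{thm:kicks}(ii) shows that it cannot be removed under smallness in any $C^k$. It shows, moreover, that neither estimate holds as stated.

The difficulty lies in the key lemma of \cite[\S2.2]{DEJ24}. With the weight $F(y)=y$, that lemma asserts for arbitrary fields that the change of $\int_Mx(t)y(t)$ differs from $\int_0^t\!\int_Mu_1y$ by at most $2\pi\int_0^t\|u_2\|_{L^1}$. To test it, run Couette flow for a time $s$, and then a fixed isotopy ending at a map $(h_1,h_2)$ with $h_2\not\equiv y$. The difference in question is
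\[
s\int_My\,(h_2-y)+O(1)=-\frac s2\,\|h_2-y\|_{L^2}^2+O(1),
\]
whereas the proposed bound does not depend on $s$.

Two conclusions of \cite{DEJ24} are the linear growth of the deformation and of the distance from the identity. For perturbations of Couette flow both are correct, and Appendix \ref{app} proves them without that lemma. We make no claim about the other results of that paper.

\section{A flow without phase mixing}\label{sec:main}

Theorem \ref{thm:kicks}(i) leaves a set of positive area on which we know nothing about the motion. To remove all mixing, the construction must be repeated inside that set, and for this the set must remain integrable. We therefore replace the linear kick by an integrable one that is nearly linear. In the first three subsections we work on $\T\times\R$, with coordinates $(x,Y)$.

\subsection{An integrable kick}

For $0\le\delta<1$ write
\[
1+\delta e^{ix}=\rho_\delta(x)\,e^{i\alpha_\delta(x)},\qquad \rho_\delta>0,\quad|\alpha_\delta|<\pi/2 .
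\]
Since $\alpha_\delta$ is odd, $V_\delta(x):=4\int_0^x\alpha_\delta$ is periodic. The kicked map
\[
S_\delta:=D_1\circ\exp(X_{V_\delta})
\]
is one of the integrable maps of Suris \cite{Su89}. Note that $V_0=0$ and $S_0=D_1$. Define
\begin{equation}\label{eq:I}
I_\delta(x,Y):=\cos\tfrac Y2+\delta\cos\left(x-\tfrac Y2\right)=\rho_\delta(x)\cos\left(\tfrac Y2-\alpha_\delta(x)\right).
\end{equation}

\begin{lemma}\label{lem:suris}
Let $c\notin\{\pm1\pm\delta\}$. Then each connected component of $\{I_\delta=c\}$ is a regular closed curve, and $S_\delta$ maps it to itself. The components of the levels $|I_\delta|<1-\delta$ are the graphs
\begin{equation}\label{eq:graphs}
Y=2\alpha_\delta(x)+2\arccos\frac{c}{\rho_\delta(x)}+2\pi k,\qquad |c|<1-\delta,\quad k\in\Z .
\end{equation}
\end{lemma}

\begin{proof}
Let $(x',Y')=S_\delta(x,Y)$. Then $Y/2-\alpha_\delta(x)=Y'/2+\alpha_\delta(x)$, and so
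\[
I_\delta(x,Y)=\cos\tfrac{Y'}2+\delta\cos\left(x+\tfrac{Y'}2\right)=I_\delta(x',Y').
\]
Thus $S_\delta$ permutes the components of each level set. Differentiating the first expression in \eqref{eq:I} shows that the critical values lie in $\{\pm1\pm\delta\}$.

Since $\rho_\delta\ge1-\delta$, the second expression gives \eqref{eq:graphs}. The map $S_\delta$ preserves $\oint Y\,dx$ along closed curves, and disjoint graphs have different values of this integral. Hence each graph is invariant.

The graphs with $c=0$ divide the cylinder into invariant \emph{cells}, each of area $4\pi^2$, on which $I_\delta$ has constant sign. If $1-\delta<c<1+\delta$, then $\{\rho_\delta\ge c\}$ is an interval. By \eqref{eq:I}, the set $\{|I_\delta|=c\}$ then meets each cell in a single closed curve, which must be invariant.
\end{proof}

The critical levels are null sets. Consequently, the region between any two of the graphs \eqref{eq:graphs} is tiled by annuli that have action-angle coordinates and are filled by invariant circles.

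\subsection{Equalizing the phases in a cell}

As $\delta\to1$, the kick becomes the homogeneous one: $V_1(x)=x^2$ for $|x|<\pi$. The remaining shear can therefore be removed at a small cost.

\begin{lemma}\label{lem:rigid}
For $\delta<1$ close to $1$ there is a steady divergence-free field $Z^\delta$ with the following properties. It is compactly supported in the cell containing the origin, it is tangent to the level curves of $I_\delta$, and
\[
\|Z^\delta\|_{C^1}\le C_0(1-\delta)
\]
with an absolute constant $C_0$. On an annulus of area greater than $2\pi^2$ filled by these curves, $\exp(Z^\delta)\circ S_\delta$ has the form $(\theta,J)\mapsto(\theta+\text{\rm const},J)$ in action-angle coordinates.
\end{lemma}

\begin{proof}
Let $Q=\{|x|<\pi,\ |x-Y|<\pi\}$, which has area $4\pi^2$. On $Q$, both $S_\delta$ and $I_\delta$ are smooth in $(\delta,x,Y)$ up to $\delta=1$. The map $S_1$ is the quarter turn $(\xi,\zeta)\mapsto(-\zeta,\xi)$ in the coordinates $\xi=x$, $\zeta=x-Y$. Moreover,
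\[
I_1=2\cos\tfrac\xi2\,\cos\tfrac\zeta2 .
\]
The levels $0<I_1<2$ are regular closed curves, and they fill $Q$ minus the origin.

Choose a compact interval $\Lambda$ of actions whose curves fill an area greater than $2\pi^2$, and a compact interval $\Lambda'$ of actions containing $\Lambda$ in its interior. For $\delta$ near $1$, the level curves of $I_\delta$ have action-angle coordinates on $\T\times\Lambda'$ that depend smoothly on $\delta$ up to $\delta=1$. By Lemma \ref{lem:suris}, $S_\delta$ acts in these coordinates by $\theta\mapsto\theta+\nu_\delta(J)$, with $\nu_\delta(J)$ smooth in $(\delta,J)$. The function $\nu_1$ is constant, because $S_1^4=\id$.

Let $\chi(J)$ equal one on $\Lambda$ and have compact support in the interior of $\Lambda'$. The field
\[
Z^\delta=\chi(J)\,\big(\nu_1-\nu_\delta(J)\big)\,\partial_\theta
\]
has the required properties.
\end{proof}

\subsection{Changing the parameter}

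The kicks must vanish near the ends of the strip in which they act. We shall lower $\delta$ to zero in small steps, without losing integrability. Given $\delta$ and $\delta'$, put
\[
V_{\delta,\delta'}(x,Y):=V_\delta(x)+B(Y)\big(V_{\delta'}(x)-V_\delta(x)\big).
\]

\begin{lemma}\label{lem:glue}
Let $\bar\delta<1$. There are $\mu_0,C>0$ such that the following holds whenever $\delta,\delta'\in[0,\bar\delta]$ and $|\delta-\delta'|\le\mu_0$. There is an area-preserving isotopy $E_s$, $0\le s\le1$, starting at the identity, whose generator $Z_s$ is supported in $|Y|\le5\pi$ and satisfies $\|Z_s\|_{C^1}\le C|\delta-\delta'|$. The map
\[
P_{\delta,\delta'}=E_1\circ D_1\circ\exp(X_{V_{\delta,\delta'}})
\]
has an invariant band in $|Y|<3\pi$, with action-angle coordinates whose circles are invariant. The band is bounded below by a graph \eqref{eq:graphs} for $\delta$, and above by a graph \eqref{eq:graphs} for $\delta'$. The map equals $S_\delta$ below the band and $S_{\delta'}$ above it.
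\end{lemma}

\begin{proof}
Consider the graphs \eqref{eq:graphs} with $k=0$. They lie in $-\pi<Y<3\pi$. Their mean height $J$ has negative derivative with respect to $c$, and equals $\pi$ at $c=0$. By compactness there is $d>0$ such that, for all $\delta\in[0,\bar\delta]$, the graphs with $|J-\pi|\le2d$ can be written as $Y=p_\delta(x,J)$. Here $p_\delta$ is smooth in all variables and $\partial_Jp_\delta>0$. Let
\[
W_\delta(x,J)=\int_0^x\big(p_\delta(x',J)-J\big)\,dx' ,
\]
which is periodic in $x$.

For any $W$ that is periodic in $x$ and satisfies $1+W_{xJ}>0$, the relations
\begin{equation}\label{eq:gen}
Y=J+W_x(x,J),\qquad\theta=x+W_J(x,J)
\end{equation}
define coordinates $(\theta,J)$ on a band. They are area-preserving, since $dx\wedge dY=(1+W_{xJ})\,dx\wedge dJ=d\theta\wedge dJ$. In the coordinates given by $W_\delta$, the map $S_\delta$ is $\theta\mapsto\theta+\nu_\delta(J)$, with $\nu_\delta(J)$ smooth in $(\delta,J)$.

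Let $\chi(J)$ be smooth, equal to $0$ for $J\le\pi-d$ and to $1$ for $J\ge\pi+d$. Set
\[
W=W_\delta+\chi\,(W_{\delta'}-W_\delta),\qquad\nu=\nu_\delta+\chi\,(\nu_{\delta'}-\nu_\delta).
\]
If $\mu_0$ is small, then $1+W_{xJ}>0$. Define $P_{\delta,\delta'}$ to be $\theta\mapsto\theta+\nu(J)$ in the coordinates \eqref{eq:gen} on the band $|J-\pi|\le2d$, to be $S_\delta$ below the band, and to be $S_{\delta'}$ above it. These definitions agree near the two boundary curves. So $P_{\delta,\delta'}$ is an area-preserving diffeomorphism that depends smoothly on $(\delta,\delta')$, and $P_{\delta,\delta}=S_\delta$.

Now compare it with $\widehat P_{\delta,\delta'}:=D_1\circ\exp(X_{V_{\delta,\delta'}})$. Since $|\partial_xV_{\delta,\delta'}|<2\pi$, the kick changes $Y$ by less than $2\pi$. Hence the two maps agree on $|Y|\ge3\pi$, and
\[
E^{\delta,\delta'}:=P_{\delta,\delta'}\circ\widehat P_{\delta,\delta'}^{-1}
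\]
is the identity on $|Y|\ge5\pi$. It is smooth in the parameters, and $E^{\delta,\delta}=\id$. Take $E_s=E^{\delta,\,\delta+s(\delta'-\delta)}$. Its generator is $\delta'-\delta$ times a field that is bounded in $C^1$, by compactness.
\end{proof}

\subsection{From the period map to a small velocity field}

\begin{proposition}\label{prop:couette}
Let $\ell,\eta>0$. There is a field $v$ on $\T\times[0,\ell]$, vanishing in a fixed neighbourhood of the boundary, with $\|v\|_1\le\eta$ and the following property. The strip is tiled by integrable annuli of $(y,0)+v$, and the rigid ones occupy at least one third of its area.
\end{proposition}

\begin{proof}
We use four parameters, to be chosen in this order: $\bar\delta$ close to $1$, a small $\sigma\in(0,1/2)$, a small $\mu\le\mu_0$, and a large integer $N$.

\emph{The period map.} Choose $\delta_j\in[0,\bar\delta]$, $j\in\Z$, with $|\delta_{j+1}-\delta_j|\le\mu$ and with $\delta_j=0$ for $j\le1$ and for $j\ge N$. We require that $\delta_j=\bar\delta$ for all but at most $2/\mu+4$ of the indices $1\le j\le N$.

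Divide the cylinder into the blocks $|Y-20\pi j|\le10\pi$. In the $j$-th block, define $V$ and $Z_s$ to be the translates by $20\pi j$ of the function $V_{\delta_j,\delta_{j+1}}$ and of the corresponding field of Lemma \ref{lem:glue}. They fit together smoothly.

Call the union of the blocks with $\delta_j=\delta_{j+1}=\bar\delta$ the \emph{plateau}. So far $Z_s=0$ there. In each cell of $S_{\bar\delta}$ contained in the plateau, redefine $Z_s$ to be the translate of the field $Z^{\bar\delta}$ of Lemma \ref{lem:rigid}. Let $E_s$ be the isotopy generated by $Z_s$, and put
\[
P=E_1\circ D_1\circ\exp(X_V).
\]

The kick changes $Y$ by less than $2\pi$, so it cannot carry a point of one block into the support of the gluing field of another. Also, $D_1$ and $S_\delta$ commute with vertical translations by $2\pi\Z$. It follows that on the $j$-th block $P$ is the translate of $P_{\delta_j,\delta_{j+1}}$, except in the selected cells. There it is the translate of $\exp(Z^{\bar\delta})\circ S_{\bar\delta}$.

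By Lemmas \ref{lem:suris}--\ref{lem:glue}, the strip $0\le Y\le20\pi N$ is tiled by annuli with action-angle coordinates whose circles are $P$-invariant. We include among the tiles the annuli of Lemma \ref{lem:rigid}. Each of these fills more than half of its cell, so for large $N$ they occupy at least one third of the strip.

\emph{The field.} For $0\le\tau\le1$ define
\[
\phi_\tau=D_{\tau-1}\circ E_{B(2\tau-1)}\circ D_1\circ\exp\big(B(\tau/\sigma)X_V\big).
\]
Then $\phi_0=\id$ and $\phi_1=P$. The kick takes place during $0<\tau<\sigma$, and the correction $E$ during $1/2<\tau<1$. By \eqref{eq:frame}, $\phi_\tau$ is generated by $(Y,0)+q$, where
\[
q=\frac1\sigma B'(\tau/\sigma)\,(D_\tau)_*X_V+2B'(2\tau-1)\,(D_{\tau-1})_*Z_{B(2\tau-1)} .
\]
The field $q=(q_1,q_2)$ vanishes for $\tau$ near $0$ and $1$, and we extend it with period one. It is supported in $10\pi\le Y\le20\pi N-10\pi$. By Lemma \ref{lem:periodic}, the tiles found above are integrable annuli of $(Y,0)+q$, and those of Lemma \ref{lem:rigid} are rigid.

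All estimates on $V$ and $Z_s$ are uniform over the blocks. Hence $\|q\|_1\le L$, where $L$ depends on $\bar\delta$ and $\sigma$ but not on $N$. The constant $L$ is large, but the single derivative $\partial_Yq_1$ is small. Indeed, $(D_\tau)_*X_V$ is the Hamiltonian field of $V(x-\tau Y,Y)$. So the kick contributes to $\partial_Yq_1$ the term
\[
\frac1\sigma B'(\tau/\sigma)\,\big(\tau^2V_{xx}-2\tau V_{xY}+V_{YY}\big)\circ D_{-\tau},\qquad0\le\tau\le\sigma .
\]
We have $|V_{xx}|\le C(\bar\delta)$ and $|V_{xY}|+|V_{YY}|\le C(\bar\delta)\mu$. Adding the contribution of $Z_s$, we obtain
\[
|\partial_Yq_1|\le C_1(1-\bar\delta)+C(\bar\delta)\left(\sigma+\frac\mu\sigma\right),
\]
where $C_1$ is absolute. Choose $\bar\delta$, then $\sigma$, then $\mu$, so that the right side is at most $\eta/2$.

\emph{Rescaling.} Let $w=\ell/(20\pi N)$, $y=wY$ and $t=\tau/w$. The field $(Y,0)+q$ becomes $(y,0)+v$, where
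\[
v(x,y,t)=\big(w\,q_1,\ w^2q_2\big)(x,\,y/w,\,wt).
\]
Thus $\partial_yv_1=\partial_Yq_1$. The field $v$ itself and its other three first derivatives are $O(Lw)$. For $N$ large we get $\|v\|_1\le\eta$. After $J$ and $\nu$ are multiplied by $w$, the change of variables takes integrable annuli to integrable annuli. It preserves rigidity and ratios of areas.
\end{proof}

The same conclusion, with a smaller fraction, holds for an arbitrary shear.

\begin{proposition}\label{prop:general}
Let $\nu$ be smooth on a compact interval $\Lambda$, and let $\eta>0$. There is a field $v$ on $\T\times\Lambda$, vanishing in a fixed neighbourhood of the boundary, with $\|v\|_1\le\eta$ and the following property. The annulus $\T\times\Lambda$ is tiled by integrable annuli of $(\nu(J),0)+v$, and the rigid ones occupy at least one sixth of its area.
\end{proposition}

\begin{proof}
Divide $\Lambda$ into intervals of equal small length $\ell$. Fix $\chi\in C_c^\infty(-\frac12,\frac12)$ equal to one on $[-\frac14,\frac14]$. On the interval with midpoint $J_0$, add to $\nu$ the function
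\[
\chi\!\left(\frac{J-J_0}\ell\right)\big(\nu(J_0)+\nu'(J_0)(J-J_0)-\nu(J)\big).
\]
Its $C^1$ norm is $O(\ell)$, and hence at most $\eta/2$ for small $\ell$.

On the middle half $[b,b+\ell/2]$ of each interval, the new profile is affine, say $\nu_b+\kappa(J-b)$. If $\kappa=0$, this middle half is already a rigid annulus. If $\kappa\ne0$, the variables
\[
x=\theta-\nu_bt,\qquad y=J-b,\qquad t'=\kappa t
\]
turn the flow into Couette flow. Take the field $v'$ given by Proposition \ref{prop:couette} for the length $\ell/2$ and the tolerance $\eta/(2|\kappa|)$, and add $\kappa\,v'(\theta-\nu_bt,J-b,\kappa t)$. At least one third of each middle half is then rigid. Outside the middle halves the flow is a steady shear, which is integrable.
\end{proof}

\subsection{The iteration}

Let $\psi_*$ be a smooth function on $M$ that is constant on each boundary component. Let $u_*$ be its Hamiltonian field, and $\Sigma$ the set of zeros of $u_*$. Fix $\varepsilon>0$.

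The set $M\setminus\Sigma$ is tiled by integrable annuli of $u_*$. To see this, note that the critical values and the boundary values of $\psi_*$ form a closed null set, by Sard's theorem. Its preimage in $M\setminus\Sigma$ is null, by the implicit function theorem. The preimage of its complement is a countable union of open annuli filled by closed streamlines, and Lemma \ref{lem:periodic} applies to their compact subannuli.

We now construct fields $u^{(n)}$, starting from $u^{(0)}=u_*$, each with a tiling of $M\setminus\Sigma$ by integrable annuli. Let $A_n$ be the total area of the non-rigid tiles of $u^{(n)}$. Choose finitely many of these tiles, of total area at least $A_n/2$. In each of them apply Proposition \ref{prop:general} and Lemma \ref{lem:transplant}. Take $\eta$ so small that the resulting field $u^{(n+1)}=u^{(n)}+v^{(n)}$ satisfies
\[
\|v^{(n)}\|_1\le2^{-n-2}\varepsilon .
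\]
Replace the chosen tiles by their new tilings, and keep all the others. Then
\begin{equation}\label{eq:area}
A_{n+1}\le\tfrac{11}{12}A_n .
\end{equation}
Every $v^{(n)}$ vanishes on $\Sigma$. A rigid tile is never changed again, and all later perturbations vanish on it.

To obtain a smooth limit, we switch the perturbations on one after another:
\begin{equation}\label{eq:u}
u=u_*+\sum_{n\ge0}B(|t|-n-1)\,v^{(n)} .
\end{equation}
On bounded time intervals this sum is finite, and near $t=0$ it vanishes. So $u$ is a smooth field, and $\|u-u_*\|_1\le\varepsilon/2$. Its flow $\Phi_t$ fixes the points of $\Sigma$.

Let $(\Lambda,\nu,\Psi)$ be a rigid tile of $u^{(n)}$, and put $s=n+1$. For $t\ge s$ we have $u=u^{(n)}$ on $\Psi_t(\T\times\Lambda)$. Hence, on the set $K=\Phi_s^{-1}(\Psi_s(\T\times\Lambda))$,
\[
\Phi_t=\Psi_t\circ R_{(t-s)\nu}\circ\Psi_s^{-1}\circ\Phi_s\qquad(t\ge s),
\]
where $R_\beta(\theta,J)=(\theta+\beta,J)$. Since $\nu$ is constant, $D\Phi_t$ is bounded on $K$ uniformly for $t\ge s$, and therefore for $t\ge0$. For fixed $n$, the interiors of these sets $K$ are disjoint subsets of $M\setminus\Sigma$, of total area $|M\setminus\Sigma|-A_n$.

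Let $U^+$ be the open set of interior points of $M$ that have a neighbourhood on which $D\Phi_t$ is bounded uniformly for $t\ge0$. By \eqref{eq:area}, $U^+$ contains almost all of $M\setminus\Sigma$. The same argument with $s=-n-1$ gives such a set $U^-$ for $t\le0$. Lemma \ref{lem:compact} now applies with $U=U^+\cap U^-$. Finally, at each density point of $\Sigma$, the differential $D\Phi_t$ is the identity for all $t$. We have proved the following.

\begin{theorem}\label{thm:main}
Let $M$ be a compact oriented Riemannian surface, possibly with boundary. Let $u_*$ be the Hamiltonian field of a smooth function that is constant on each boundary component. For every $\varepsilon>0$ there is a divergence-free field $u$, smooth on $M\times\R$ and tangent to the boundary, with
\[
\sup_{t\in\R}\|u(\cdot,t)-u_*\|_{C^1}<\varepsilon ,
\]
such that every $L^2$ solution of $\partial_tf+u\cdot\nabla f=0$ has an orbit $\{f(t):t\in\R\}$ that is precompact in $L^2(M)$. Moreover, the flow of $u$ satisfies $\sup_{t\in\R}|D\Phi_t(z)|<\infty$ for almost every $z\in M$.
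\end{theorem}

Since $C^1\subset H^1$, the case $\psi_*=y^2/2$ on $\T\times[0,1]$ answers Elgindi's question.

\begin{remark}
Precompactness and conservation of the $L^2$ norm imply that $\inf_t\|f(t)\|_{H^{-1}}>0$ for every non-zero solution. Thus no scalar is mixed to zero, however slowly. The vorticity of $u$ is uniformly close to that of $u_*$, so the theorem also applies to the class of velocities with bounded vorticity that arises in the Euler equation.
\end{remark}

\section{Summary and future directions}\label{sec:summary}

Phase mixing can be removed entirely by a time-dependent perturbation that is arbitrarily small in $C^1$. Reduction by the Galilean symmetry turns one homogeneous region into a family of regions that fills a fixed fraction of a shear layer. The cost of this step tends to zero with the thickness of the regions. Integrability of the remainder allows the step to be repeated. When the reconstruction phase is not zero, the same regions drift across the shear.

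Two problems remain. The first concerns stronger norms. For $k\ge2$, Theorem \ref{thm:kicks}(i) removes mixing from all but an arbitrarily small part of the channel, but we do not know whether that part can be eliminated. The kicks themselves can be made small in every $C^k$. The obstacle is the correction of Lemma \ref{lem:rigid}, together with that of Lemma \ref{lem:glue}: after rescaling, we control them only in $C^1$.

The second problem is the relaxation conjecture. Theorem \ref{thm:main} shows that closeness to a mixing steady flow, even in $C^1$, does not imply any loss of compactness. A proof of the conjecture must therefore use the transport of vorticity for more than such a priori bounds. It would be of interest to know whether a hierarchy of rigid annuli like the one built here can occur in a solution of the Euler equation near Couette flow.

\appendix

\section{Appendix: The total phase and the growth of the deformation}\label{app}

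The mean of the total phase \eqref{eq:phase} is insensitive to the perturbations used above. It is a form of the Calabi invariant, and the following argument is an adaptation of the one used by Eliashberg and Ratiu \cite{ER91} to bound distances in the group of area-preserving maps.

\begin{proposition}
Let $M=\T\times[0,1]$, and let $u$ be a field with $\|u(\cdot,t)-(y,0)\|_{L^2}\le\varepsilon$ for all $t$. Then, for $t>0$,
\[
\|D\Phi_t\|_{L^1}\ge\sqrt{2\pi/3}\,\big(\sqrt{\pi/6}-\varepsilon\big)\,t .
\]
Moreover, every smooth area-preserving isotopy from the identity to $\Phi_t$, with velocity $v$, has length $\int\|v\|_{L^2}\,ds\ge(\sqrt{\pi/6}-\varepsilon)\,t$.
\end{proposition}

\begin{proof}
Write $u=X_H$ with $H=0$ on $y=0$, and take $\lambda=y\,dx$ in \eqref{eq:phase}. Then $a_t=0$ on $y=0$. Since $\Phi_s$ preserves area and $H$ is constant on $y=1$, an integration by parts gives
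\begin{equation}\label{eq:calabi}
\int_Ma_t=\int_0^t\!\!\int_M(yH_y-H)=\int_0^t\!\!\int_M(2y-1)\,u_1 .
\end{equation}
We have $\int_M(2y-1)y=\pi/3$ and $\|2y-1\|_{L^2}=\sqrt{2\pi/3}$. So \eqref{eq:calabi} is at least $\sqrt{2\pi/3}\,(\sqrt{\pi/6}-\varepsilon)\,t$.

By \eqref{eq:da}, $|\partial_ya_t|\le|D\Phi_t|$. Integrating from $y=0$ gives $\int_Ma_t\le\|D\Phi_t\|_{L^1}$, which proves the first claim.

Equation \eqref{eq:da} and the boundary value also show that $a_t$ depends only on the map $\Phi_t$. Hence \eqref{eq:calabi} holds with the velocity of any other isotopy in place of $u$. The Cauchy--Schwarz inequality gives the second claim.
\end{proof}

For the flow of Theorem \ref{thm:main} near Couette flow, the deformation therefore grows at least linearly in $L^1$, although it stays bounded along almost every trajectory.

\end{document}
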